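\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\HH}{H_{\mathfrak m}}
\newcommand{\ffi}{\varphi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}

\title{A direct construction of $\Omega$-resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

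\begin{abstract}
Nagel, extending a theorem of Chang, proved that a subscheme of projective
space is arithmetically Buchsbaum exactly if it has an $\Omega$-resolution,
and that the minimal such resolution is unique. We give a short proof. It
builds the resolution directly from a basis of the intermediate cohomology,
and it uses neither the theory of $q$-presentations nor the classification
of maximal Buchsbaum modules. The argument works over every standard graded
Gorenstein algebra. It also yields Nagel's description of quasi-Buchsbaum
subschemes by weak $\Omega$-resolutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X \subset \PP^n$ be a non-empty subscheme of codimension $c \geq 1$
over an arbitrary field $K$. Its ideal sheaf $\cJ_X$ can be resolved by $c$
direct sums of line bundles only if $X$ is arithmetically Cohen-Macaulay.
Further subschemes have resolutions of this length once the bundles
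$\Omega^p$ of $p$-forms on $\PP^n$ are admitted. One wants these resolutions
to be invariants of $X$, and Nagel \cite{N} makes this part of the
definition.

\begin{definition} \label{def-lfr}
Consider the exact sequences
$0 \to \cE_s \to \dots \to \cE_1 \to \cJ_X \to 0$ in which the $\cE_k$ are
vector bundles of some prescribed form. They are called {\it locally free
resolutions} of $X$ if any two of them become isomorphic when all redundant
line bundles are cancelled.
\end{definition}

The main theorem of \cite{N} is the following.

\begin{theorem}[{\cite[Theorem 1.2]{N}}] \label{main}
The subscheme $X$ is arithmetically Buchsbaum precisely when there is an
exact sequence
\begin{equation} \label{omega}
0 \to \cF_c \to \dots \to \cF_2 \to \cF_1 \oplus \bigoplus_j
(\Omega^{p_j}(-e_j))^{s_j} \to \cJ_X \to 0
\end{equation}
with direct sums of line bundles $\cF_k$ and with $1 \leq p_j \leq n-c$.
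These sequences are locally free resolutions of $X$.
\end{theorem}

One calls \eqref{omega} an $\Omega$-resolution. The case $c=2$ is due to
Chang \cite{C}. There is a companion result for quasi-Buchsbaum subschemes,
that is, those for which the irrelevant ideal annihilates $H^k_*(\cJ_X)$
whenever $1 \leq k \leq \dim X$.

\begin{theorem}[{\cite[Theorem 1.3]{N}}] \label{quasi}
Assume $c \geq \frac n2$. Then $X$ is quasi-Buchsbaum precisely when there
is an exact sequence
\begin{equation} \label{weak}
0 \to \cE_c \to \dots \to \cE_1 \to \cJ_X \to 0
\end{equation}
in which $\cE_k$ is a direct sum of line bundles and twists of
$\Omega^{2k-1}$ for $k \leq n-c$, and a direct sum of line bundles for
$k > n-c$. These sequences are locally free resolutions of $X$.
\end{theorem}

Nagel's proofs rest on two substantial results. The first is the existence
and uniqueness of minimal $q$-presentations, which goes back to Auslander
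and Bridger \cite{ABr} and to Evans and Griffith \cite{EG}. It replaces the
ideal of $X$ by a maximal Buchsbaum module. The second is the classification
of such modules, due to Goto \cite{G} over regular rings and extended to
surjective-Buchsbaum modules by Kawasaki \cite{K}. Miyazaki
\cite[Section 2]{M} describes four proofs of this classification for bundles
on $\PP^n$. Those of Goto and Chang are inductions on depth. One pointed out
by Yoshino combines the Horrocks correspondence with a description of the
Buchsbaum property in the derived category. The fourth uses spectral
sequences to lift a cohomology class of a bundle $\cE$, and a Serre dual
class, to maps $\Omega^p \to \cE \to \Omega^p$ that split off a summand.

We show that both results can be dispensed with. Let $I$ be the homogeneous
ideal of $X$. The Buchsbaum property says that every intermediate local
cohomology class of $I$ comes from some $\Ext^i(K,I)$. An element of
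$\Ext^i(K,I)$ is represented by a map to $I$ from the $i$-th syzygy module
of $K$, whose sheaf is $\Omega^{i-1}$. Take one such map for each element of
a basis of the intermediate cohomology, and add generators of $I$. The
resulting epimorphism is bijective on this cohomology. So its kernel has
depth at least $n+3-c$, hence projective dimension at most $c-2$, and we
have found \eqref{omega}. No module has to be decomposed, because the first
term is a direct sum by construction. The same depth estimate gives
uniqueness.

The ingredients have precedents. Representing cohomology classes by maps
from $\Omega^p$ is one half of the fourth proof just mentioned; see \cite{M}
and the references there. Walter \cite{W} uses the Horrocks correspondence
to build resolutions from a bundle that maps to $\cJ_X$ and carries a chosen
part of its cohomology. Our uniqueness proof follows the usual pattern for
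minimal approximations, namely a lifting property followed by Fitting's
lemma. The point of this note is that the maps from $\Omega^p$, applied to
the ideal itself, already give the whole theorem. Nagel also mentions an
unpublished proof of Theorem \ref{main} by Walter, which we have not seen.

Section 2 fixes notation and treats the syzygy modules we need. Section 3
contains the construction and the uniqueness argument. In Section 4 we
deduce Theorem \ref{main} together with its general form over a Gorenstein
algebra, \cite[Theorem 5.2]{N}. Theorem \ref{quasi} is proved in Section 5.

\section{Preliminaries}

We work over a standard graded Gorenstein $K$-algebra $R$ of dimension
$n+1 \geq 2$ with irrelevant ideal $\fm$. Modules are graded and, apart from
cohomology modules and injective modules, finitely generated. Maps have
degree zero, while $\Hom$ and $\Ext$ denote the full graded modules over
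$R$. We write $M^* = \Hom(M,R)$ and put $\depth 0 = \infty$.

We use two textbook results (see \cite{BH}). One is the Auslander-Buchsbaum
formula: if $M \neq 0$ has finite projective dimension, then that dimension
is $n+1-\depth M$. The other is local duality: for a fixed integer $a$, the
graded $K$-dual of $\HH^i(M)$ is naturally isomorphic to
$\Ext^{n+1-i}(M,R)(a)$.

The inclusion $\Hom(K,M) \subset \HH^0(M)$ extends to natural maps
$$
\ffi^i_M : \Ext^i(K,M) \to \HH^i(M)
$$
that commute with connecting homomorphisms. One calls $M$ {\it
surjective-Buchsbaum} if $\ffi^i_M$ is onto for all $i < \dim M$. Over a
polynomial ring $\Ext^i(K,M)$ is Koszul cohomology, and this condition is
the definition of a {\it Buchsbaum} module in \cite[Definition 4.1]{N}. We
adopt the same definition; see \cite{SV} for equivalent ones. A subscheme of
$\PP^n$ is {\it arithmetically Buchsbaum} if its homogeneous coordinate ring
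is Buchsbaum.

We need two standard properties of these maps.
\begin{itemize}
\item[(P1)] If $0 \to N \to F \to M \to 0$ is exact and $F$ is free, then
the connecting homomorphisms identify $\ffi^i_M$ with $\ffi^{i+1}_N$ for all
$i < n$.
\item[(P2)] If $\depth M \geq i$, then the image of $\ffi^i_M$ is the socle
of $\HH^i(M)$.
\end{itemize}
The first holds because $\Ext^j(K,F) = \HH^j(F) = 0$ for $j \leq n$. For the
second, take a minimal graded injective resolution $J^\bullet$ of $M$. Then
$\HH^0(J^j) = 0$ for $j < i$. So $\HH^i(M)$ is the kernel of
$\HH^0(J^i) \to \HH^0(J^{i+1})$, and $\Ext^i(K,M)$ is the kernel of the
induced map of socles.

Next we recall the modules $G_i$ of \cite[Section 4]{N}. Let $L_\bullet$ be
the minimal free resolution of $K$, and set
$$
G_i = \coker (L_{n-i}^* \to L_{n+1-i}^*)(a) \qquad (0 \leq i \leq n).
$$
As $\Ext^j(K,R) = 0$ for $j \leq n$, the sequence
\begin{equation} \label{resG}
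0 \to L_0^* \to \dots \to L_{n+1}^* \to G_0(-a) \to 0
\end{equation}
is exact. Hence $G_i$ is an $i$-th syzygy of $G_0$ and has finite projective
dimension. If $R$ is a polynomial ring, then \eqref{resG} is a Koszul
complex, $G_0 = K$, and $\widetilde{G_{p+1}} = \Omega^p$. In that case parts
(a) and (b) of the next lemma are just dimension shifting.

\begin{lemma} \label{G}
Let $0 \leq i \leq n$, and let $M$ have finite projective dimension.
\begin{itemize}
\item[(a)] We have $\HH^i(G_i) \cong K$, and $\HH^j(G_i) = 0$ for all other
$j \leq n$. The map $\ffi^j_{G_i}$ is onto for all $j \leq n$.
\item[(b)] There is a surjection $\delta_M : \Hom(G_i,M) \to \Ext^i(K,M)$
that is natural in $M$. Moreover, $\Ext^1(G_i,M) \cong \Ext^{i+1}(K,M)$.
\item[(c)] If $\xi \neq 0$ is an element of degree $e$ in the image of
$\ffi^i_M$, then there is a map $f : G_i(-e) \to M$ such that $\HH^i(f)$ has
image $K\xi$.
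\end{itemize}
\end{lemma}

\begin{proof}
(a) Dualizing \eqref{resG} shows that $\Ext^j(G_0,R)(a)$ is zero for
$1 \leq j \leq n$ and is $K$ for $j = n+1$. Local duality gives the
cohomology of $G_0$, and (P1) gives that of $G_i$. Surjectivity follows from
(P2).

(b) Identify $K$ with $\HH^0(G_0)$ and put $C = G_0/K$. By (a),
$\HH^j(C) = 0$ for $j \leq n$, so $\Ext^j(C,R) = 0$ for $j > 0$. Induction
on the projective dimension of $M$ gives $\Ext^j(C,M) = 0$ for $j>0$. Thus
the restriction $\Ext^j(G_0,M) \to \Ext^j(K,M)$ is onto for $j = 0$ and
bijective for $j > 0$. Both claims follow, since $G_i$ is an $i$-th syzygy
of $G_0$.

(c) By (b) there is an $f \in \Hom(G_i,M)$ of degree $e$ with
$\xi = \ffi^i_M \delta_M(f)$. Naturality of $\ffi^i$ and $\delta$ gives
$$
\xi = \HH^i(f)\bigl(\ffi^i_{G_i} \delta_{G_i}(\id)\bigr).
$$
So $\xi$ lies in the image of $\HH^i(f)$, and by (a) it spans this image.
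\end{proof}

For $-1 \leq t \leq n$, let $\cG_t$ be the class of modules isomorphic to a
finite direct sum of twists of $R, G_0, \dots, G_t$. In particular,
$\cG_{-1}$ consists of the free modules. Free summands can be cancelled
within $\cG_t$.

\begin{lemma} \label{cancel}
If $E = E' \oplus F$ belongs to $\cG_t$ and $F$ is free, then $E'$ belongs
to $\cG_t$, with the same summands $G_i(-e)$ as $E$.
\end{lemma}

\begin{proof}
We may assume that $F$ has rank one. Write $E = F_0 \oplus G$, where $F_0$
is free and $G$ is a sum of twists of the $G_i$. Since
$$
G_i^*(a) = \ker(L_{n+1-i} \to L_{n-i}) \subset \fm L_{n+1-i},
$$
every linear form on $G_i$ takes its values in $\fm$. So the projection
$E \to F$ maps $G$ into $\fm F$. It therefore maps $F_0$ onto $F$ and has a
section $\sigma : F \to F_0$. Now
$E' \cong E/\sigma F \cong (F_0/\sigma F) \oplus G$, and $F_0/\sigma F$ is
free.
\end{proof}

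\section{$t$-covers}

All resolutions in this note are spliced together from short exact sequences
of one kind. Here we decide when these exist, and we prove uniqueness. In
the whole section $M$ is a module of finite projective dimension.

\begin{definition}
Let $-1 \leq t \leq n$. A {\it $t$-cover} of $M$ is an exact sequence
$$
0 \to P \to E \stackrel{\pi}{\longrightarrow} M \to 0
$$
with $E \in \cG_t$ and $\depth P \geq t+2$.
\end{definition}

Note that $P$ has finite projective dimension. A $(-1)$-cover is simply an
epimorphism from a free module. In an $n$-cover $P$ is zero, so $M$ has an
$n$-cover exactly if $M \in \cG_n$.

\begin{theorem} \label{cover}
The module $M$ has a $t$-cover if and only if $\ffi^i_M$ is onto for all
$i \leq t$. For $i \leq t$, the summand $G_i(-e)$ occurs
$\dim_K [\HH^i(M)]_e$ times in every $t$-cover.
\end{theorem}

\begin{proof}
In a $t$-cover, $\HH^i(\pi)$ is bijective for $i \leq t$ because
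$\depth P \geq t+2$. Lemma \ref{G}(a) then gives the multiplicities. It also
shows that
$$
\ffi^i_M \circ \Ext^i(K,\pi) = \HH^i(\pi) \circ \ffi^i_E
$$
is onto for $i \leq t$. Hence so is $\ffi^i_M$.

Conversely, suppose that $\ffi^i_M$ is onto for all $i \leq t$. For these
$i$ the $K$-vector space $\HH^i(M)$ has finite dimension. Choose a
homogeneous basis of it, and for each basis element choose a map
$G_i(-e) \to M$ as in Lemma \ref{G}(c). All these maps, together with an
epimorphism from a free module, define an epimorphism $\pi : E \to M$ with
$E \in \cG_t$. By Lemma \ref{G}(a), $\HH^i(\pi)$ is bijective for
$i \leq t$. For $P = \ker \pi$, the long exact sequence now gives
$$
\HH^i(P) = 0 \quad (i \leq t) \qquad \text{and} \qquad
\HH^{t+1}(P) \subset \HH^{t+1}(E).
$$
If $t < n$, then $\HH^{t+1}(E) = 0$ and we are done.

If $t = n$, then $P$ is free by the Auslander-Buchsbaum formula. As
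$\HH^n(\pi)$ is bijective, local duality shows that
$\pi^* : \Ext^1(M,P) \to \Ext^1(E,P)$ is bijective. But $\pi^*$ kills the
class of $0 \to P \to E \to M \to 0$. So $E \cong M \oplus P$, and
$M \in \cG_n$ by Lemma \ref{cancel}.
\end{proof}

\begin{remark}
The case $t = n$ recovers the classification of Goto and Kawasaki in the
form quoted in \cite[Proposition 4.4]{N}. Theorem \ref{main} does not need
this case when $c \geq 2$. If $\dim M \leq n$, then taking $t = \dim M - 1$
and resolving $P$ gives the resolutions of surjective-Buchsbaum modules in
\cite[Corollary 4.7]{N}.
\end{remark}

We turn to uniqueness.

\begin{definition}
Let $0 \to E_s \to \dots \to E_1 \to M \to 0$ be exact. Put $Z_0 = M$, and
let $Z_k$ be the kernel of the map leaving $E_k$. We call $E_\bullet$ a {\it
resolution of type} $(t_1,\dots,t_s)$ if
$$
0 \to Z_k \to E_k \to Z_{k-1} \to 0
$$
is a $t_k$-cover for $1 \leq k \leq s$. It is {\it minimal} if it has no
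redundant free summand, that is, if no complex
$0 \to R(e) \stackrel{\id}{\longrightarrow} R(e) \to 0$ is a direct summand
of $E_\bullet$.
\end{definition}

\begin{proposition} \label{unique}
Cancelling redundant free summands turns a resolution of $M$ of a given type
into a minimal one of that type. Any two minimal resolutions of $M$ of the
same type are isomorphic.
\end{proposition}

\begin{proof}
A cancellation keeps $E_k$ in $\cG_{t_k}$ by Lemma \ref{cancel}, and it
replaces $Z_k$ by a direct summand. So it preserves the type. It also lowers
the total number of generators, so the process stops.

Let $E_\bullet$ and $E'_\bullet$ be minimal of type $(t_1,\dots,t_s)$. For
$0 \leq i \leq t_k$, Lemma \ref{G}(b) gives
$$
\Ext^1(G_i,Z'_k) \cong \Ext^{i+1}(K,Z'_k) = 0,
$$
because $\depth Z'_k \geq t_k+2$. Hence $\Ext^1(E_k,Z'_k) = 0$, and every
map $Z_{k-1} \to Z'_{k-1}$ lifts to a map $E_k \to E'_k$. Thus $\id_M$ lifts
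to a chain map $E_\bullet \to E'_\bullet$, and likewise in the other
direction. It suffices to show that every endomorphism $w$ of $E_\bullet$
lifting $\id_M$ is bijective.

The endomorphisms of $E_\bullet$ form a finite-dimensional $K$-algebra. By
Fitting's lemma, $E_\bullet = D_\bullet \oplus B_\bullet$, where $w$ is
nilpotent on $D_\bullet$ and bijective on $B_\bullet$. Since $w$ induces the
identity on homology, $D_\bullet$ is exact. Suppose $D_\bullet \neq 0$, and
let $k$ be least with $D_k \neq 0$. Then $D_{k+1} \to D_k$ is onto. So
$D_k \subset Z_k$, and $D_k$ is a direct summand of both $Z_k$ and $E_k$.
The former gives $\HH^j(D_k) = 0$ for $j \leq t_k$, and the latter gives
$\HH^j(D_k) = 0$ for $t_k < j \leq n$. Having finite projective dimension,
$D_k$ is therefore free. So $D_{k+1} \to D_k$ splits, contrary to
minimality.
\end{proof}

\section{Arithmetically Buchsbaum subschemes}

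We first apply the previous section to an ideal of $R$, which gives
\cite[Theorem 5.2]{N} together with uniqueness. Afterwards we pass to
sheaves.

\begin{theorem} \label{ideal}
Let $I \subset R$ be a homogeneous ideal of codimension $c$, where
$1 \leq c \leq n$. Put $A = R/I$ and $d = \dim A = n+1-c$. The following are
equivalent.
\begin{itemize}
\item[(a)] The $R$-module $A$ is surjective-Buchsbaum and has finite
projective dimension.
\item[(b)] There is an exact sequence
$$
0 \to F_c \to \dots \to F_2 \to E \to I \to 0
$$
with free modules $F_k$ and $E \in \cG_d$.
\item[(c)] There is an exact sequence
$$
0 \to N \to F'_{c-1} \to \dots \to F'_1 \to I \to 0
$$
with free modules $F'_k$ and $N \in \cG_n$.
\end{itemize}
The summand $G_i(-e)$ occurs $\dim_K [\HH^i(I)]_e$ times in $E$ for
$i \leq d$, and $\dim_K [\HH^{i+1-c}(I)]_e$ times in $N$ for $i \leq n$.
Each of the two sequences is unique up to isomorphism once redundant free
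summands are cancelled.
\end{theorem}

\begin{proof}
Each condition implies that $I$ has finite projective dimension, so we
assume this. By (P1), condition (a) then says that $\ffi^i_I$ is onto for
all $i \leq d$. By Theorem \ref{cover}, this holds exactly if there is an
exact sequence $0 \to P \to E \to I \to 0$ with $E \in \cG_d$ and
$$
\depth P \geq d+2 = n+3-c.
$$
By the Auslander-Buchsbaum formula, the inequality means that $P$ has a free
resolution $0 \to F_c \to \dots \to F_2 \to P \to 0$ (for $c=1$, that
$P = 0$). So (a) and (b) are equivalent.

Let $N$ be any $(c-1)$-th syzygy of $I$. For $i \leq n$, property (P1)
identifies $\ffi^i_N$ with $\ffi^{i+1-c}_I$. So (a) says that $\ffi^i_N$ is
onto for all $i \leq n$. By Theorem \ref{cover} this means $N \in \cG_n$.
Hence (a) and (c) are equivalent.

The sequences in (b) and (c) are resolutions of type $(d,-1,\dots,-1)$ and
$(-1,\dots,-1,n)$, respectively. The remaining claims follow from Theorem
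\ref{cover} and Proposition \ref{unique}.
\end{proof}

From now on $R = K[x_0,\dots,x_n]$ and $I = H^0_*(\cJ_X)$. The modules $I$,
$R$ and $G_2,\dots,G_n$ have depth at least two. So each is recovered from
its sheaf by applying $H^0_*$. In particular,
$H^0_*(\Omega^p) = G_{p+1}$ for $1 \leq p < n$, and Lemma \ref{G}(a) shows
that $H^j_*(\Omega^p) = 0$ for $0 < j < n$ with $j \neq p$.

\begin{lemma} \label{sections}
Exact sequences of the form \eqref{omega} or \eqref{weak} remain exact when
$H^0_*$ is applied.
\end{lemma}

\begin{proof}
Let $\cE_k$ be the $k$-th bundle in the sequence, and let $\cZ_k$ be the
kernel of the map leaving it. In both cases $H^j_*(\cE_k) = 0$ for
$0 < j < k \leq c$. So for $k \geq 1$ there are injections
$$
H^1_*(\cZ_k) \hookrightarrow H^2_*(\cZ_{k+1}) \hookrightarrow \dots
\hookrightarrow H^{c-k+1}_*(\cZ_c) = 0,
$$
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
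Since $\depth I \geq 2$, no twist of $G_0$ or $G_1$ occurs in a sequence as
in Theorem \ref{ideal}(b). Its sheafification therefore has the form
\eqref{omega}, with $1 \leq p_j \leq d-1 = n-c$. Conversely, by Lemma
\ref{sections}, the functor $H^0_*$ turns \eqref{omega} into a sequence as
in Theorem \ref{ideal}(b). The two operations are mutually inverse, and they
match redundant line bundles with redundant free summands. So both the
equivalence and the uniqueness follow from Theorem \ref{ideal}.
\end{proof}

\section{Quasi-Buchsbaum subschemes}

If we only know that $\fm$ annihilates the intermediate cohomology, then
(P2) still lets us cover the lowest cohomology module. Doing so repeatedly
produces \eqref{weak}.

\begin{proof}[Proof of Theorem \ref{quasi}]
Put $v = n-c$, so that $v \leq c$ and $2v \leq n$. By a {\it chain of length
$k$} we mean a family of $2l$-covers
$$
0 \to Z_l \to E_l \to Z_{l-1} \to 0 \qquad (1 \leq l \leq k)
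$$
in which $Z_0 = I$ and each $E_l$ is a sum of twists of $R$ and $G_{2l}$.

Let $1 \leq k \leq v$, and let a chain of length $k-1$ be given. Then
$\depth Z_{k-1} \geq 2k$. As $\HH^j(E_l) = 0$ for $2l < j \leq n$, we have
$$
H^k_*(\cJ_X) \cong \HH^{k+1}(Z_0) \cong \HH^{k+2}(Z_1) \cong \dots \cong
\HH^{2k}(Z_{k-1}).
$$
By (P2) and Theorem \ref{cover}, the module $Z_{k-1}$ has a $2k$-cover if
and only if $\fm \cdot H^k_*(\cJ_X) = 0$. Such a cover involves only twists
of $R$ and $G_{2k}$, so it extends the chain. Consequently $X$ is
quasi-Buchsbaum if and only if there is a chain of length $v$.

Given such a chain, we have $\depth Z_v \geq 2v+2$. By the
Auslander-Buchsbaum formula, this inequality is equivalent to the existence
of a free resolution
$$
0 \to E_c \to \dots \to E_{v+1} \to Z_v \to 0
$$
(for $v = c$, to $Z_v = 0$). Splicing and sheafifying gives \eqref{weak}.

Conversely, apply $H^0_*$ to a sequence \eqref{weak}. By Lemma
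\ref{sections} we get an exact sequence
$0 \to E_c \to \dots \to E_1 \to I \to 0$. Let $Z_k$ be its kernels, with
$Z_0 = I$. As just noted, $\depth Z_v \geq 2v+2$. For $k = v, \dots, 1$ we
obtain in turn
$$
\depth Z_{k-1} \geq \min \{ \depth E_k,\ \depth Z_k - 1 \} \geq 2k.
$$
So the first $v$ steps form a chain, and $X$ is quasi-Buchsbaum. This also
shows that $E_\bullet$ is a resolution of type
$(2,4,\dots,2v,-1,\dots,-1)$. Uniqueness now follows from Proposition
\ref{unique}.
\end{proof}

\end{document}
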